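\documentclass[10pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\widehat{B}_N}
\newcommand{\F}{\widehat{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\Op}{\operatorname{Op}_N^{\mathrm{W}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\mathrm{Id}}
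\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\fw}[1]{\overrightarrow{#1}}
\newcommand{\bw}[1]{\overleftarrow{#1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Quantized baker's map below the logarithmic scale]{Spectral projection for quantized baker's map below the logarithmic scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a pointwise Weyl law for the Balazs--Voros quantized baker's map, with a remainder governed by the distance from the dimension $N$ to the nearest power of two. The remainder is $O(1/\log N)$ for every even $N$, which recovers Shou's windowed spectral projection asymptotics, and it is $o(1/\log N)$ whenever the distance is $N^{o(1)}$. It is $O(1/(\log N\log\log N))$ for $N=2^k$, and $O(\log\log N/(\log N)^2)$ when the distance is a large fixed power of $\log N$. As consequences we obtain a generalized Weyl law and quantum ergodicity in correspondingly short spectral windows. In the last case we also improve the quantum variance bound of Degli Esposti, Nonnenmacher and Winn from $O(1/\log N)$ to $O(\log\log N/(\log N)^2)$. The proofs treat evolution over one Ehrenfest time as a single step of a quasi-local spin chain.
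\end{abstract}

\maketitle

\section{Introduction}

Semiclassical methods follow a quantized chaotic system up to a multiple of the Ehrenfest time, which is logarithmic in Planck's constant. They therefore give logarithmic gains, such as the Weyl remainder of B\'erard \cite{Berard} and the rate of quantum ergodicity of Zelditch \cite{Zelditch}. Much more is expected for typical systems, but classical chaos alone cannot give more. Some quantum cat maps have logarithmic periods \cite{FND}, and for these the logarithmic bound on the quantum variance is attained \cite{Schubert}.

This paper concerns the baker's map of the torus $\T^2=\R^2/\Z^2$,
\[
B(q,p)=\Big(2q-\lfloor 2q\rfloor,\ \frac{p+\lfloor 2q\rfloor}{2}\Big),\qquad (q,p)\in[0,1)^2.
\]
Its Balazs--Voros quantization \cite{BV} is, for even $N$, the unitary matrix
\begin{equation}\label{eqn:bv}
\B=\F_N^{-1}\begin{pmatrix}\F_{N/2}&0\\0&\F_{N/2}\end{pmatrix},
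\qquad (\F_D)_{xy}=\frac{e^{-2\pi ixy/D}}{\sqrt D},\quad 0\le x,y<D.
\end{equation}
The semiclassical limit is $N\to\infty$, and the Ehrenfest time is $\log_2N$.

Degli Esposti, Nonnenmacher and Winn \cite{DNW} proved that the quantum variance of $\B$ is $O(1/\log N)$. Weyl laws in fixed spectral windows were proved for a general class of maps by Marklof and O'Keefe \cite{MOK}. Shou \cite[Theorem 2.1]{Shou}, building on \cite{pw}, treated the spectral projection $P_I$ of $\B$ on a shrinking arc $I$. She showed that if
\begin{equation}\label{eqn:old}
|I|\log N\to\infty,
\end{equation}
then $(P_I)_{xy}=\frac{|I|}{2\pi}(\delta_{xy}+o(1))$, apart from $o(N|I|)$ diagonal and $o(N^2|I|)$ off-diagonal entries. She deduced a generalized Weyl law and quantum ergodicity in such windows. Bounds beyond the logarithmic scale are known for other chaotic maps with exact algebraic structure, for instance for the quantum variance of Hecke eigenbases of cat maps \cite{KR} and of random eigenbases of Walsh-quantized baker's maps \cite{ShouWalsh}. We know of no earlier result of this kind for $\B$.

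We show that \eqref{eqn:old} can be relaxed whenever $N$ is within $N^{o(1)}$ of a power of two, in the best case by a factor $\log N/\log\log N$. In that case the quantum variance improves by the same factor. This is a property of the particular quantization \eqref{eqn:bv}. The Walsh quantization in dimension $2^k$ has period $2k$ \cite{AN}, so it has spectral gaps of length $\pi/k$, and our Weyl law is false for it.

The method is as follows. Write $N=2^k+b$. Up to a small Hilbert--Schmidt error, $\B$ is an operator on $k$ qubits, and its $k$th power acts on the central qubits as a Fourier transform without bit reversal, composed with a phase depending on $b$. This action is quasi-local, so it can be iterated many times before an observable reaches the ends of the chain. We then prove that observables do not return to their initial values during this time.

The qubit description of quantum baker's maps is due to Schack and Caves \cite{SC}, and it was used for the classical limit by Soklakov and Schack \cite{SS}. Comparing powers of $\B$ with quantizations of powers of $B$ goes back to Saraceno and Voros \cite{SV}. The weak coupling between distant qubits in the Fourier transform without bit reversal was analyzed by Chen, Stoudenmire and White \cite{CSW}. Our locality estimate is of Lieb--Robinson type \cite{LR}, and the argument for large $|b|$ was suggested by the vanishing of correlations inside the light cone of dual-unitary circuits \cite{BKP}. The passage from matrix powers to spectral projections is that of \cite{pw,Shou}.

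\subsection{Outline}
Section~\ref{sec:main} states the results. Section~\ref{sec:setup} fixes notation and states the time evolution estimate, Theorem~\ref{thm:powers}, which is proved in Sections~\ref{sec:time} and~\ref{sec:return}. Section~\ref{sec:proj} derives the spectral projection estimates. Section~\ref{sec:qe} treats the generalized Weyl law, quantum ergodicity and the quantum variance.

\section{Main results}\label{sec:main}

Throughout, $N\ge16$ is even, and $2^k$ is a power of two nearest to $N$. Set
\begin{equation}\label{eqn:T}
d=2+|N-2^k|,\qquad
T_N=\log N\cdot\max\left\{\min\Big(d^{1/13},\frac{\log N}{\log d}\Big),\ \frac{\log\log N}{\log d}\right\}.
\end{equation}
This is the time up to which we control $\B$. It has the following properties.
\begin{itemize}
\item For every $N$ we have $\log N\le T_N\le(\log N)^2/\log d$.
\item Along a sequence of dimensions, $T_N/\log N\to\infty$ if and only if $d=N^{o(1)}$.
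\item If $d$ is bounded, for example if $N=2^k$, then $T_N\asymp\log N\log\log N$.
\item If $d\ge(\log N)^{13}$, then $T_N=(\log N)^2/\log d$. For example, $N=2^k+2k^{24}$ has $T_N\asymp(\log N)^2/\log\log N$.
\end{itemize}
Let $(\varphi^{(n)})_n$ be any orthonormal eigenbasis of $\B$, with eigenvalues $e^{i\theta^{(n)}}$. For an interval $I\subset\R/(2\pi\Z)$, let
\[
P_I=\sum_{\theta^{(n)}\in I}|\varphi^{(n)}\rangle\langle\varphi^{(n)}|.
\]

\subsection{Windowed spectral function}

\begin{thm}[pointwise Weyl law]\label{thm:P}
For every $\kappa>0$ there is $C_\kappa$ with the following property. For every even $N\ge16$ there are subsets $\cE$ and $\cE_x$, $0\le x<N$, of $\{0,\ldots,N-1\}$, with
\[
\#\cE\le C_\kappa N(\log N)^{-\kappa},\qquad \#\cE_x\le C_\kappa(\log N)^6,
\]
such that for all intervals $I\subset\R/(2\pi\Z)$,
\begin{align}
\Big|(P_I)_{xx}-\frac{|I|}{2\pi}\Big|&\le\frac{C_\kappa}{T_N}&&\text{if }x\notin\cE,\\
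|(P_I)_{xy}|&\le\frac{C_\kappa}{T_N}&&\text{if }x\ne y,\quad x,y\notin\cE,\quad y\notin\cE_x.
\end{align}
\end{thm}

Taking $\kappa=2$, we obtain the asymptotics of \cite[Theorem 2.1]{Shou}, again with $o(N|I|)$ and $o(N^2|I|)$ exceptions, under the weaker condition $|I|T_N\to\infty$.

\begin{rmk}\label{rmk:scope}
\begin{enumerate}[(i)]
\item The dimensions for which the order of the window improves have density zero. For general even $N$ we do not pass the logarithmic scale.
\item Our exceptional set comes from Markov's inequality, whereas \cite{Shou} describes one explicitly, of size $O(N^{2/3})$. At the logarithmic scale ours can be taken smaller. For fixed $0<\gamma<1$ and all even $N$, we obtain the diagonal remainder $(1+o(1))/(\gamma\log_2N)$ with $\#\cE=O(N^{(1+\gamma)/2}(\log N)^3)$; see Section~\ref{sec:proj}.
\item Some exceptional coordinates are unavoidable, as shown in \cite{Shou}.
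\end{enumerate}
\end{rmk}

\subsection{Windowed generalized Weyl law}
Let $\Op$ denote Weyl quantization, recalled in \eqref{eqn:weyl}.

\begin{thm}[generalized Weyl law with remainder]\label{thm:weyl}
There is an absolute constant $C$ such that for all even $N\ge16$, all intervals $I$ and all $f\in C^\infty(\T^2)$,
\[
\bigg|\frac1N\sum_{\theta^{(n)}\in I}\langle\varphi^{(n)}|\Op(f)|\varphi^{(n)}\rangle-\frac{|I|}{2\pi}\int_{\T^2}f\bigg|\le\frac{C\|f\|_{C^3}}{T_N}.
\]
\end{thm}

The case $f=1$ counts eigenvalues.

\begin{cor}[eigenvalue counting]\label{cor:count}
Uniformly in $I$,
\[
\#\{n:\theta^{(n)}\in I\}=\frac{N|I|}{2\pi}+O\Big(\frac N{T_N}\Big).
\]
In particular, all eigenvalues of $\B$ have multiplicity $O(N/T_N)$, and all gaps between consecutive eigenangles are $O(1/T_N)$.
\end{cor}

\subsection{Windowed quantum ergodicity and quantum variance}
For $a\in C^\infty(\T^2)$ write
\[
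\Delta_n(a)=\langle\varphi^{(n)}|\Op(a)|\varphi^{(n)}\rangle-\int_{\T^2}a.
\]

\begin{cor}[windowed quantum ergodicity]\label{cor:qe}
Suppose that $|I(N)|T_N\to\infty$ along a sequence of even $N$. Then along this sequence, for every $a\in C^\infty(\T^2)$,
\[
\frac{2\pi}{N|I(N)|}\sum_{\theta^{(n)}\in I(N)}|\Delta_n(a)|^2\to0.
\]
\end{cor}

\begin{thm}[quantum variance]\label{thm:var}
For every $a\in C^\infty(\T^2)$ there is $C(a)$ such that, for all even $N\ge16$ with $d\ge(\log N)^{24}$ and every orthonormal eigenbasis,
\[
\frac1N\sum_n|\Delta_n(a)|^2\le C(a)\frac{\log d}{(\log N)^2}.
\]
\end{thm}

Thus for $N=2^k+2k^{24}$, the bound $C(a)/\log N$ of \cite[Theorem 1.1]{DNW} becomes $C(a)\log\log N/(\log N)^2$.

\section{Background and proof outline}\label{sec:setup}

The letters $C,c$ denote positive constants whose values vary. They are absolute unless a dependence is indicated. We put $e(s)=e^{2\pi is}$ and
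\[
M=2^k,\qquad b=N-M\in2\Z,\qquad \ell=\lceil\log_2d\rceil,\qquad \eps_r=d\,2^{-r/3}.
\]
Note that $k/2\le\log N\le k$ and $\log d\le\ell\le3\log d$.

\subsection{Quantization on the torus}
For a $D\times D$ matrix $A$, let $\|A\|$ be the operator norm, and let
\[
\tau(A)=D^{-1}\Tr A,\qquad \|A\|_2=\tau(A^*A)^{1/2}=D^{-1/2}\|A\|_{\HS}.
\]
Orthogonality of matrices and their distance from subspaces refer to $\|\cdot\|_2$. We freely use $\|A'AA''\|_2\le\|A'\|\|A\|_2\|A''\|$.

On $\C^D$ let $Z_D|x\rangle=e(x/D)|x\rangle$ and $X_D|x\rangle=|x+1\bmod D\rangle$. We omit the subscript when it is clear. The matrices $Z^uX^v$, $u,v\in\Z/D\Z$, form an orthonormal basis, and
\begin{equation}\label{eqn:FZX}
\F Z\F^{-1}=X,\qquad \F X\F^{-1}=Z^{-1}.
\end{equation}
The Weyl quantization of $f(q,p)=\sum_{u,v\in\Z}\tilde f(u,v)e(uq-vp)$ is
\begin{equation}\label{eqn:weyl}
\Op(f)=\sum_{u,v\in\Z}\tilde f(u,v)e^{-\pi iuv/N}Z_N^uX_N^v.
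\end{equation}

\subsection{Qubits}
Identify $\C^{2^n}$ with $(\C^2)^{\otimes n}$ by writing $x=\sum_{i=1}^nx_i2^{n-i}$ as a binary word $x_1\cdots x_n$. The indices $i$ are called \emph{sites}. Put
\[
\fw x=0.x_1\cdots x_n=x/2^n,\qquad \bw x=0.x_n\cdots x_1
\]
in binary, and define
\[
R_n|x_1\cdots x_n\rangle=|x_n\cdots x_1\rangle,\qquad S_n|x_1\cdots x_n\rangle=|x_2\cdots x_nx_1\rangle.
\]

For a set $V\subset\{1,\ldots,k\}$, let $\cA(V)$ be the algebra of operators on $\C^M$ that act only on the sites in $V$. For intervals we write $\cA[i,i']$, ignoring sites beyond $k$. Let $E_V$ be the normalized partial trace over the other sites. It is the orthogonal projection onto $\cA(V)$, and $\|E_VA\|\le\|A\|$. For $A\in\cA(V)$, let $\sigma^jA\in\cA(V-j)$ be the same operator moved $j$ sites to the left. Finally, $V^{+s}$ denotes an interval $V$ enlarged by $s$ sites at each end.

\subsection{Outline for Theorems~\ref{thm:P} and~\ref{thm:weyl}}
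We measure the mass of $\B^t$ near the diagonal by
\[
\rho(t)=\frac1N\sum_{\substack{0\le x,y<N\\|x-y|\le N^{1/10}}}|(\B^t)_{xy}|^2.
\]

\begin{thm}[time evolution]\label{thm:powers}
Let $N\ge16$ be even.
\begin{enumerate}[(i)]
\item For all $t\ge1$ we have $\rho(t)\le C(2^t/N)^{1/2}$.
\item For every $\kappa>0$ there are $c_\kappa,C_\kappa>0$ such that $\rho(t)\le C_\kappa(\log N)^{-\kappa}$ for $1\le t\le c_\kappa T_N$.
\end{enumerate}
\end{thm}

Theorems~\ref{thm:P} and~\ref{thm:weyl} follow from (ii) by trigonometric approximation. To prove (ii) we write $t=mk+j$ and reduce to $m$ steps of a spin chain (Proposition~\ref{prop:cone}). We bound the probability that the digits in one block of sites return to their initial values. There is one bound for large $|b|$ (Proposition~\ref{prop:front}) and a weaker one for all $b$ (Proposition~\ref{prop:smooth}). Distant blocks are almost independent, so these probabilities multiply.

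\section{Time evolution of \texorpdfstring{$\B$}{B\_N}}\label{sec:time}

\subsection{Short times, Proof of Theorem~\ref{thm:powers}(i)}
We have $Z_N^2=Z_{N/2}\oplus Z_{N/2}$, and $X_N-(X_{N/2}\oplus X_{N/2})$ has rank one. By \eqref{eqn:bv} and \eqref{eqn:FZX}, $\B^{-1}Z\B-Z^2$ has rank one. Telescoping in $u$ and then in $t$ gives
\[
\operatorname{rank}\big(\B^{-t}Z^u\B^t-Z^{2^tu}\big)\le|u|(2^t-1).
\]
Since $\tau(Z^{(2^t-1)u})=0$ when $0<|u|2^t\le N$, it follows that
\[
|\tau(Z^{-u}\B^{-t}Z^u\B^t)|\le2|u|2^t/N\qquad(u\ne0),
\]
the bound being trivial when $|u|2^t>N$.

We may assume $N\ge32$ and $2^t\le N$. Let $L=\lceil(N2^{-t})^{1/2}\rceil$. The function $|L^{-1}\sum_{u=0}^{L-1}e(us)|^2$ is at least $4/\pi^2$ for $|s|\le1/(2L)$, and hence for $|s|\le N^{-9/10}$. Evaluating it at $s=(x-y)/N$ gives
\[
\frac4{\pi^2}\rho(t)\le\frac1{L^2}\sum_{u,u'=0}^{L-1}\tau\big(Z^{u'-u}\B^{-t}Z^{u-u'}\B^t\big)\le\frac1L+\frac{2L2^t}{N}\le C\Big(\frac{2^t}N\Big)^{1/2}.\qed
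\]

\subsection{Changing the dimension}
For real $\theta$, define unitary fractional translations on $\C^D$ and on $\ell^2(\Z)$ by
\[
X_D^\theta=\F_D^{-1}\diag\big(e(-\theta\xi/D)\big)_{\xi=0}^{D-1}\F_D,\qquad
(X_\infty^\theta)_{xy}=\int_0^1e((x-y-\theta)p)\,dp.
\]
We regard $\C^D$ as the subspace of $\ell^2(\Z)$ supported on $\{0,\ldots,D-1\}$, and extend matrices by zero.

\begin{lem}[fractional translations]\label{lem:frac}
For all $D,D'\ge1$ and $\theta\in\R$,
\begin{align}
\sum_{y=0}^{D-1}\big\|X_D^\theta|y\rangle-X_\infty^\theta|y\rangle\big\|^2&\le C(|\theta|+\log2D),\label{eqn:frac1}\\
\|X_{D'D}^\theta-\Id_{D'}\otimes X_D^\theta\|_2^2&\le C(|\theta|+\log2D)/D.\label{eqn:frac2}
\end{align}
\end{lem}

\begin{proof}
With $s=x-y-\theta$, the entries of $X_D^\theta$ and $X_\infty^\theta$ are
\[
\frac{e(s)-1}{D(e(s/D)-1)}\quad\text{and}\quad\frac{e(s)-1}{2\pi is}.
\]
They are bounded by $C/\dist(s,D\Z)$ and $C/|s|$ respectively, and they differ by $O(1/D)$ for $|s|\le D/2$.

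Fix $y$, let $\delta$ be the distance from $y+\theta$ to $\R\setminus[0,D-1]$, and suppose $\delta\ge1$. The rows with $|s|<\delta$ lie in $[0,D-1]$, and contribute $O(\delta/D^2)$ to the $y$th term of \eqref{eqn:frac1}. The other rows have $|s|\ge\delta$, and those in $[0,D-1]$ have $\dist(s,D\Z)\ge\delta$. They contribute $O(1/\delta)$. So the $y$th term is $O(1/(1+\delta))$, which is also true when $\delta<1$. Summing over $y$ proves \eqref{eqn:frac1}.

For \eqref{eqn:frac2}, compare both operators with $X_\infty^\theta$, which commutes with integer translations. Apply \eqref{eqn:frac1} once in dimension $D'D$, and once on each of the $D'$ blocks of size $D$.
\end{proof}

Define unitaries on $n$ qubits by
\begin{gather*}
\Phi_n|x\rangle=e\Big(b\sum_{i<i'}x_ix_{i'}2^{i-i'-1}\Big)|x\rangle,\qquad H_n=\F_{2^n}^{-1}R_n,\\
Y_n=\F_{2^n}^{-1}\Phi_n,\qquad U_n=Y_n(\Id_2\otimes Y_{n-1}^{-1}).
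\end{gather*}
The operator $\Phi_n$ commutes with $R_n$, and
\[
(H_n)_{x'x}=2^{-n/2}e\Big(\sum_{i\le i'}x_ix'_{i'}2^{i-i'-1}\Big).
\]
Cut a word as $wy$, with $w$ of length $n$ and $y$ of length $n'$, and set $K^\theta|wy\rangle=e(\theta\,\bw w\,\fw y)|wy\rangle$. Separating the terms that cross the cut gives
\begin{equation}\label{eqn:cut}
\Phi_{n+n'}=(\Phi_n\otimes\Phi_{n'})K^b,\qquad H_{n+n'}=(H_n\otimes\Id)K^1(\Id\otimes H_{n'}).
\end{equation}
The second identity is the Cooley--Tukey factorization, in the form used in \cite{CSW}. We write $U=U_k$.

\begin{lem}[reduction to qubits]\label{lem:dim}
For $t\ge1$ and $2\le r\le k$,
\begin{align}
\|\B^t-U^t\|_{\HS}&\le Ct\sqrt{d+k},\label{eqn:dim}\\
\|U-(\Id\otimes U_r)(S_{k-r+1}\otimes\Id)\|_2&\le C\eps_r.\label{eqn:local}
\end{align}
\end{lem}

\begin{proof}
Let $D$ and $\beta$ be even, $\eta\in\{0,1\}$ and $0\le y<D/2$. Separating even and odd rows of $\F_D^{-1}$ gives
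\begin{equation}\label{eqn:column}
\F_D^{-1}\big(\F_{D/2}\oplus\F_{D/2}X_{D/2}^{-\beta/2}\big)\big|\eta\tfrac D2+y\big\rangle
=\frac1{\sqrt2}\sum_{\zeta=0}^1(-1)^{\eta\zeta}\big(X_{D/2}^{-(\zeta+\eta\beta)/2}|y\rangle\big)\otimes|\zeta\rangle,
\end{equation}
where $|z\rangle\otimes|\zeta\rangle=|2z+\zeta\rangle$. The matrix on the left is $\B$ for $(D,\beta)=(N,0)$. It is $U_n$ for $(D,\beta)=(2^n,b)$, because $\Phi_n(\Id_2\otimes\Phi_{n-1}^{-1})$ multiplies $|\eta\rangle\otimes|\xi\rangle$ by $e(\eta b\xi/2^n)$.

For all but $2|b|$ indices $0\le x<\max(M,N)$, both $\B$ and $U$ have an $x$th column, with the same value of $\eta$. If we replace $X_{D/2}$ by $X_\infty$ in \eqref{eqn:column}, both columns become
\[
\frac1{\sqrt2}\sum_\zeta(-1)^{\eta\zeta}\big(X_\infty^{-\zeta/2}|x-\eta N/2\rangle\big)\otimes|\zeta\rangle,
\]
since $M+b=N$. So \eqref{eqn:frac1} gives \eqref{eqn:dim} for $t=1$. Both operators are contractions on $\ell^2(\Z)$, and the general case follows by telescoping.

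The columns of $(\Id\otimes U_r)(S_{k-r+1}\otimes\Id)$ are given by the formula \eqref{eqn:column} for $U$, with each $X_{2^{k-1}}^\theta$ replaced by $\Id\otimes X_{2^{r-1}}^\theta$. By \eqref{eqn:frac2}, the error is at most $C((d+r)2^{-r})^{1/2}\le C\eps_r$.
\end{proof}

\subsection{Evolution over one Ehrenfest time}
Let
\[
G=Y_kR_k=H_k\Phi_k,\qquad \alpha A=GAG^*.
\]

\begin{lem}\label{lem:period}
Let $r\ge2$ and $\|A\|\le1$.
\begin{enumerate}[(i)]
\item If $A$ and $\sigma^jA$ lie in $\cA[1,k-r]$, where $j\in\Z$, then $\|U^jAU^{-j}-\sigma^jA\|_2\le C|j|\eps_r$.
\item If $A$ is an operator on $n\le k-2$ qubits, then $\|U^n(A\otimes\Id)U^{-n}-\alpha(\Id\otimes A)\|_2\le C\eps_{k-n}$.
\item If $A\in\cA[r+1,k-r]$, then $\|U^kAU^{-k}-\alpha A\|_2\le Ck\eps_r$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Conjugation by $S_{k-r+1}\otimes\Id$ takes $A\in\cA[2,k-r]$ to $\sigma A$, which commutes with $\Id\otimes U_r$. So the case $j=1$ follows from \eqref{eqn:local}. Iterate for $j>1$, and exchange $A$ and $\sigma^jA$ for $j<0$.

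(ii) Put $Q_n=Y_k(R_n\otimes Y_{k-n}^{-1})$, so that $Q_0=\Id$. From $(R_n\otimes\Id_2)S_{n+1}=R_{n+1}$ and the definition of $U_{k-n}$,
\[
Q_n(\Id\otimes U_{k-n})(S_{n+1}\otimes\Id)=Q_{n+1}.
\]
By \eqref{eqn:local}, $\|U^n-Q_n\|_2\le C\sum_{i<n}\eps_{k-i}\le C\eps_{k-n}$. Also
\[
Q_n(A\otimes\Id)Q_n^*=Y_k(R_nAR_n\otimes\Id)Y_k^*=\alpha(\Id\otimes A).
\]

(iii) Apply (i) with $j=r$, and then (ii) with $n=k-r$.
\end{proof}

\subsection{Locality}
The map $\alpha$ is almost local in both directions. The estimate to the right holds in operator norm, which will matter in Section~\ref{subsec:smooth}.

\begin{lem}\label{lem:tails}
Let $\Lambda$ stand for $H$ or $\Phi$, and let $\|A\|\le1$.
\begin{enumerate}[(i)]
\item For $A\in\cA[1,n]$, put $A^{(r)}=(\Lambda_{n+r}\otimes\Id)A(\Lambda_{n+r}\otimes\Id)^*\in\cA[1,n+r]$. Then $\|A^{(r')}-A^{(r)}\|\le Cd2^{-r}$ for $0\le r\le r'\le k-n$.
\item For $A\in\cA[n+r+1,k]$ we have $\dist(\Lambda_kA\Lambda_k^*,\cA[n+1,k])\le C\eps_r$.
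\end{enumerate}
\end{lem}

\begin{proof}
Truncating either $\bw w$ or $\fw y$ to $r$ binary places changes $K^\theta$ by at most $2\pi|\theta|2^{-r}$ in operator norm. On the truncated side, the resulting unitary involves only the $r$ sites nearest to the cut. With \eqref{eqn:cut}, this proves (i), by cutting $\Lambda_{n+r'}$ after site $n+r$. It also proves (ii) for $\Lambda=\Phi$, by cutting after site $n$.

For (ii) with $\Lambda=H$, let $D=2^{k-n}$. By \eqref{eqn:cut}, $H_k=(H_n\otimes H_{k-n})K'$, where
\[
K'=(\Id\otimes H_{k-n})^*K^1(\Id\otimes H_{k-n})=\sum_w|w\rangle\langle w|\otimes R_{k-n}\overline{X_D^{\bw w}}R_{k-n},
\]
and the bar denotes complex conjugation of the entries. By \eqref{eqn:frac2}, $X_D^{\bw w}$ is within $C\eps_r$ in $\|\cdot\|_2$ of a unitary on the last $r$ of its sites. Hence $K'$ is within $C\eps_r$ of a unitary in $\cA[1,n+r]$, which commutes with $A$.
\end{proof}

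Call a set $W$ of sites \emph{$j$-admissible} if both $W$ and $W-j$ lie in $[k/5,4k/5]$.

\begin{prop}[light cone]\label{prop:cone}
Let $k\ge30$, $m\ge0$, $r\ge2$, $(2m+1)r\le k/6$ and $\|A\|\le1$.
\begin{enumerate}[(i)]
\item If $A\in\cA(V)$ for an interval $V\subset[k/5,4k/5]$, there is $A_m\in\cA(V^{+2mr})$ with $\|A_m\|\le1$ and $\|\alpha^mA-A_m\|_2\le Cm\eps_r$.
\item If $t=mk+j$ and $A\in\cA(W)$ for a $j$-admissible set $W$, then
\[
\|U^tAU^{-t}-\alpha^m\sigma^jA\|_2\le Ck^2\eps_r.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Since $E_{[i,i']}=E_{[i,k]}E_{[1,i']}$, Lemma~\ref{lem:tails} shows that
\[
\|(1-E_{V^{+r}})(\Lambda_kA\Lambda_k^*)\|_2\le C\eps_r
\]
for any interval $V$ and contraction $A\in\cA(V)$. The projected operator is again a contraction. Alternating $\Phi$ and $H$, we obtain contractions $A_s\in\cA(V^{+2sr})$ with $A_0=A$ and $\|\alpha A_s-A_{s+1}\|_2\le C\eps_r$. This proves (i).

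For $s\le m$ these operators lie in $\cA[r+1,k-r]$. So Lemma~\ref{lem:period}(iii) gives $\|U^kA_sU^{-k}-A_{s+1}\|_2\le Ck\eps_r$ for $s<m$, and therefore $\|U^{mk}AU^{-mk}-\alpha^mA\|_2\le Cmk\eps_r$. For (ii), apply this to $\sigma^jA$, with $V$ the set of all sites in $[k/5,4k/5]$, and use Lemma~\ref{lem:period}(i).
\end{proof}

\section{Return probabilities, Proof of Theorem~\ref{thm:powers}(ii)}\label{sec:return}

In this section $H=H_k$, $\Phi=\Phi_k$, $Z=Z_M$ and $X=X_M$. We assume
\begin{equation}\label{eqn:standing}
m\ge1,\qquad |j|\le k/2,\qquad m\ell\le c_0k,
\end{equation}
where $c_0$ is a sufficiently small absolute constant. In particular $k$ is large.

Write $x_W$ for the word formed by the digits of $x$ in $W$. For $j$-admissible $W$, define the return probability
\begin{equation}\label{eqn:lambda}
\lambda(W)=\frac1M\sum_{x_W=y_{W-j}}|(G^m)_{xy}|^2=\E_\chi\,\tau\big(\chi\cdot\alpha^m\sigma^j\chi\big).
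\end{equation}
The average is over the $2^{|W|}$ characters $\chi(x)=\prod_{i\in W'}(-1)^{x_i}$, $W'\subset W$, regarded as diagonal matrices. The two expressions agree by orthogonality of characters.

For $0\le n\le k$, let $\cD_n$ be the space of matrices $A$ with $A_{xy}=0$ unless $x_i=y_i$ for all $i>n$. The orthogonal projection $\sD_n$ onto $\cD_n$ is the average of the conjugations by powers of $Z^{2^n}$. Thus $\|\sD_nA\|\le\|A\|$, and $\sD_0A$ is the diagonal part of $A$. Let
\[
\cT_n=\operatorname{span}\{Z^uX^v:|u|<2^n,\ v\in\Z\}.
\]

\begin{lem}\label{lem:exact}
If $A\in\cD_n$, then $\alpha A\in\cT_n$ and $\|\sD_n\alpha A\|_2=\|E_{[1,n]}(\Phi A\Phi^*)\|_2$.
\end{lem}

\begin{proof}
The matrix $A'=\Phi A\Phi^*$ lies in $\cD_n$. Hence $R_kA'R_k$ changes only the last $n$ digits, and lies in the span of the $Z^uX^v$ with $|v|<2^n$. By \eqref{eqn:FZX}, $\alpha A=HA'H^*\in\cT_n$.

Next, $H^*Z^{2^n}H=R_kX^{2^n}R_k$ fixes the first $n$ digits, and permutes the values of the last $k-n$ digits in a single cycle. On $\cD_n$, the average of the conjugations by its powers equals $E_{[1,n]}$. Therefore $\sD_n(HA'H^*)=H(E_{[1,n]}A')H^*$.
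\end{proof}

\subsection{Large \texorpdfstring{$|b|$}{|b|}: an almost invariant subspace}
Suppose an operator flips digit $n$ and no later digit. Conjugation by $\Phi$ makes it oscillate rapidly as a function of the later digits, and $H$ turns this oscillation into a flip further to the right. So the last flipped digit keeps advancing, and the operator does not become diagonal again.

\begin{prop}\label{prop:front}
Assume \eqref{eqn:standing}. Let $W\subset[k/5,4k/5]$ be an interval of at most $42m\ell$ sites. If $g\in\cA(W)$ is diagonal, $\tau(g)=0$ and $\|g\|\le1$, then
\[
\|\sD_0\alpha^mg\|_2\le Cm^2\ell\,d^{-1/6}.
\]
\end{prop}

\begin{proof}
The claim is trivial for $|b|<8$. Otherwise let $h=\lfloor\frac13\log_2|b|\rfloor$, so that $1\le h\le\ell$ and $2^{-h/2}\le Cd^{-1/6}$.

The maps $\sD_n$ and $E_V$ all commute. Indeed, each acts at every site as one of three nested projections: onto the scalar, the diagonal, or all $2\times2$ matrices. Hence
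\[
\sK_n=(\sD_n-\sD_{n-1})E_{[1,n+h]},\qquad 1\le n\le k,
\]
are mutually orthogonal projections, with $\|\sK_nA\|\le2\|A\|$. The range $\cK_n$ consists of the $A\in\cA[1,n+h]$ such that $A_{xy}=0$ unless $n$ is the last site at which $x$ and $y$ differ. Let $\cK=\bigoplus_n\cK_n$, which is orthogonal to $\cD_0$. For $v\not\equiv0\pmod M$, let $2^{n(v)}$ be the order of $v$ in $\Z/M\Z$. Then $X^v$ acts on the first $n(v)$ digits and always flips the last of them, so $X^v\in\cK_{n(v)}$.

We first prove that
\begin{equation}\label{eqn:onestep}
\dist(\alpha A,\cK)\le C2^{-h/2}\|A\|\qquad\text{for }A\in\cK_n,\quad 4\ell\le n\le k-4\ell.
\end{equation}

\emph{Step 1: the component in $\cD_n$.} Split words into pieces of lengths $n$, $h$ and $L=k-n-h\ge3\ell$. The nonzero entries of $A$ are at positions $(wyz,w'yz)$ with $w_n\ne w'_n$, and they do not depend on $z$. By \eqref{eqn:cut}, conjugation by $\Phi$ multiplies such an entry by a phase independent of $z$ and by $e(\omega\fw z)$, where
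\[
\omega=b2^{-h}\big(\bw w-\bw{w'}\big).
\]
The map $E_{[1,n+h]}$ averages over $z$. Since $|\omega|\le|b|\le2^{L-1}$,
\[
\Big|2^{-L}\sum_ze(\omega\fw z)\Big|\le\frac1{2|\omega|}.
\]
The numbers $\bw w$ and $\bw{w'}$ have different first binary digits, so $|\bw w-\bw{w'}|\ge|\bw w-\frac12|$. In rows with $|\bw w-\frac12|\ge2^{-h}$ we therefore have $|\omega|\ge|b|2^{-2h}\ge2^h$. The other rows form a fraction at most $2^{1-h}$ of all rows, and each has Euclidean norm at most $\|A\|$. By Lemma~\ref{lem:exact},
\[
\|\sD_n\alpha A\|_2^2\le\|E_{[1,n+h]}(\Phi A\Phi^*)\|_2^2\le(2^{-2h}+2^{1-h})\|A\|^2.
\]

\emph{Step 2: the remaining component.} By Lemma~\ref{lem:exact} again,
\[
(1-\sD_n)\alpha A=\sum_{v:\,n(v)>n}a_vX^v,
\]
where each $a_v$ is a linear combination of the $Z^u$ with $|u|<2^n$. Regard $a_v$ as a function on $\Z/M\Z$. Then $E_{[1,n+h]}$ averages it over blocks of length $2^L$, so by Jensen's inequality and Parseval's identity,
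\[
\|a_v-E_{[1,n+h]}a_v\|_2^2\le2^{-L}\sum_{|s|<2^L}\|a_v(\cdot+s)-a_v\|_2^2\le C\Big(\frac{2^{n+L}}M\Big)^2\|a_v\|_2^2=C2^{-2h}\|a_v\|_2^2.
\]
For $n(v)>n$ we have $(E_{[1,n+h]}a_v)X^v\in\cK_{n(v)}$. Terms with different $v$ are orthogonal, so $(1-\sD_n)\alpha A$ is within $C2^{-h}\|A\|$ of $\cK$. This proves \eqref{eqn:onestep}.

\emph{Step 3: iteration.} Let $\delta_s=\dist(\alpha^sg,\cK)$. The matrix $\alpha g=\F_M^{-1}(R_kgR_k)\F_M$ is a traceless circulant, hence a combination of the $X^v$ with $v\not\equiv0$. So $\delta_1=0$.

Take $r=4\ell$, so that $\eps_r\le d^{-1/3}$. The interval $V=W^{+8m\ell}$ has at most $58m\ell$ sites and lies in $[4\ell,k-4\ell]$. For $n\notin V$ we have $\sK_nE_V=0$. So for $s\le m$, Proposition~\ref{prop:cone}(i) gives
\[
\Big\|\sum_{n\notin V}\sK_n\alpha^sg\Big\|_2\le\|(1-E_V)\alpha^sg\|_2\le Cmd^{-1/3}.
\]
For $n\in V$ we apply \eqref{eqn:onestep} to $\sK_n\alpha^sg$, whose operator norm is at most $2$. Since $\alpha$ preserves $\|\cdot\|_2$,
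\[
\delta_{s+1}\le\delta_s+Cmd^{-1/3}+\sum_{n\in V}\dist(\alpha\sK_n\alpha^sg,\cK)\le\delta_s+Cm\ell d^{-1/6}.
\]
Thus $\|\sD_0\alpha^mg\|_2\le\delta_m\le Cm^2\ell d^{-1/6}$.
\end{proof}

\subsection{Arbitrary \texorpdfstring{$b$}{b}: gain of regularity}\label{subsec:smooth}
Proposition~\ref{prop:front} says nothing when $N=2^k$. For small $|b|$ we use a different obstruction to recurrence. A binary digit is a step function of position, with slowly decaying Fourier coefficients, while its images under $\alpha^m$ are more regular.

\begin{prop}\label{prop:smooth}
Assume \eqref{eqn:standing}. If $W$ is a $j$-admissible interval of $42m\ell$ sites, then
\[
\lambda(W)\le1-2^{-Cm\ell}.
\]
\end{prop}

\begin{proof}
\emph{Case 1: $|j|\ge|W|$.} Cut the chain between $W$ and $W-j$. Let $\|A\|_\wedge$ be the infimum of $\sum_\nu\|A_\nu\|\|A'_\nu\|$ over all expansions $A=\sum_\nu A_\nu\otimes A'_\nu$ across this cut. This norm is submultiplicative.

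Split the word to the right of the cut as $yz$, with $y$ of length $\ell$. The entries of $K^\theta$ are
\[
e(\theta\,\bw w\,\fw y)\,e(\theta2^{-\ell}\,\bw w\,\fw z).
\]
Summing over the $2^\ell$ values of $y$ and expanding the second factor in its power series, we get $\|K^\theta\|_\wedge\le2^\ell e^{2\pi}$ for $|\theta|\le2^\ell$. By \eqref{eqn:cut}, $\|G^m\|_\wedge\le(2^\ell e^{2\pi})^{2m}$.

Let $\mathsf P$ be the linear map that erases the matrix entries with $x_W\ne y_{W-j}$, so that $\lambda(W)=\|\mathsf PG^m\|_2^2$. Let $\Pi_u$ and $\Pi'_u$ project onto the basis vectors that read $u$ on $W$ and on $W-j$ respectively. If $W$ is on the left, then
\[
\mathsf P(A\otimes A')=\sum_u\Pi_uA\otimes A'\Pi'_u.
\]
These $2^{|W|}$ terms are orthogonal, and each has $\|\cdot\|_2$ norm at most $2^{-|W|}\|A\|\|A'\|$. The same holds, with terms $A\Pi'_u\otimes\Pi_uA'$, if $W$ is on the right. Since $e^{8\pi}<2^{37}$,
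\[
\lambda(W)\le2^{-|W|}\|G^m\|_\wedge^2\le2^{-42m\ell+4m\ell+37m}\le\tfrac12.
\]

\emph{Case 2: $|j|<|W|$.} Fix $i\in W$ and let $f=\diag((-1)^{x_i})$. Then
\begin{equation}\label{eqn:digit}
\|f-\alpha^m\sigma^jf\|_2^2=\frac1M\sum_{x,y}\big|(-1)^{x_i}-(-1)^{y_{i-j}}\big|^2|(G^m)_{xy}|^2\le4(1-\lambda(W)).
\end{equation}
Let $s\ge0$ and $i+s\le k-2$. We compare the distances of $f$ and $\alpha^m\sigma^jf$ from $\cT_{i+s}$.

The function $f$ is a square wave of period $D=2^{k-i+1}$. For odd $u$ with $0<u<D/2$, its coefficient on $Z^{2^{i-1}u}$ has modulus $2/(D\sin(\pi u/D))\ge2/(\pi u)$. The odd $u$ between $2^{s+1}$ and $2^{s+2}$ give basis elements orthogonal to $\cT_{i+s}$. Hence
\begin{equation}\label{eqn:rough}
\dist(f,\cT_{i+s})\ge c2^{-s/2}.
\end{equation}

For the other operator, define
\[
\|A\|_*=\inf\Big\{\sum_{n=1}^k2^{3n/4}\|A_n\|:\ A=\sum_{n=1}^kA_n,\ A_n\in\cA[1,n]\Big\}.
\]
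Then $\dist(A,\cA[1,n])\le2^{-3n/4}\|A\|_*$. If $A\in\cA[1,n]$, then in the notation of Lemma~\ref{lem:tails}(i),
\[
\Lambda_kA\Lambda_k^*=A^{(0)}+\sum_{r=0}^{k-n-1}\big(A^{(r+1)}-A^{(r)}\big),
\]
and so
\[
\|\Lambda_kA\Lambda_k^*\|_*\le2^{3n/4}\|A\|\Big(1+Cd\sum_{r\ge0}2^{3(r+1)/4-r}\Big)\le Cd\,2^{3n/4}\|A\|.
\]
It follows that $\|\alpha A\|_*\le(Cd)^2\|A\|_*$ for all $A$. Also $\|\sigma^jf\|_*\le2^{3(i-j)/4}$. By Lemma~\ref{lem:exact}, $\alpha$ maps $\cA[1,i+s]\subset\cD_{i+s}$ into $\cT_{i+s}$. Therefore
\begin{equation}\label{eqn:regular}
\dist(\alpha^m\sigma^jf,\cT_{i+s})\le\dist\big(\alpha^{m-1}\sigma^jf,\cA[1,i+s]\big)\le(Cd)^{2m}2^{3(|j|-s)/4}.
\end{equation}

Since $d\le2^\ell$ and $|j|<42m\ell$, we can take $s=C_1m\ell$, with a large absolute integer $C_1$, so that the bound in \eqref{eqn:regular} is at most half of that in \eqref{eqn:rough}. The condition $i+s\le k-2$ holds if $c_0$ is small. Then $\|f-\alpha^m\sigma^jf\|_2\ge\frac c22^{-s/2}$, and \eqref{eqn:digit} finishes the proof.
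\end{proof}

\subsection{Proof of Theorem~\ref{thm:powers}(ii)}
We may assume that $k$ is large in terms of $\kappa$. For $t\le k/2$ use part (i). Otherwise write $t=mk+j$ with $|j|\le k/2$ and $1\le m\le2t/k$. Put $c'=6c_\kappa$. By \eqref{eqn:T}, the hypothesis $t\le c_\kappa T_N$ implies $m\ell\le c'k$, and at least one of
\[
\text{(a)}\quad m\le c'd^{1/13},\qquad\qquad\text{(b)}\quad m\ell\le c'\log k.
\]
We take $c'\le c_0$ small in terms of $\kappa$.

Let $W$ be a $j$-admissible interval of $42m\ell$ sites. In case (a), apply Proposition~\ref{prop:front} to $\sigma^j\chi$ for each nontrivial character in \eqref{eqn:lambda}. This gives
\[
\lambda(W)\le2^{-42\ell}+C(c')^2\ell d^{-1/78}\le d^{-1/100},
\]
and we set $L=\lceil100\kappa\log k/\log d\rceil$. In case (b), Proposition~\ref{prop:smooth} gives $\lambda(W)\le1-k^{-1/4}$, and we set $L=\lceil k^{1/2}\rceil$. In either case, a product of $L$ such return probabilities is at most $k^{-\kappa}$.

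Let $r=3\ell+3\lceil(\kappa+2)\log_2k\rceil$, so that $\eps_r\le k^{-\kappa-2}$. We claim that
\begin{equation}\label{eqn:room}
Lmr\le k/2000.
\end{equation}
In case (a) with $d\ge k$, we have $L\le C_\kappa$ and $r\le C_\kappa\ell$, so this follows from $m\ell\le c'k$. In the remaining cases $Lmr\le C_\kappa k^{1/2}(\log k)^2$.

Choose $j$-admissible intervals $W_1,\ldots,W_L$ of $42m\ell$ sites such that the sets
\[
V_i=W_i\cup(W_i-j)^{+2mr}
\]
are pairwise disjoint. This can be done greedily. There are at least $k/10-14mr-1$ admissible positions. Each $V_i$ is a union of two intervals of at most $18mr$ sites, so each choice excludes at most $144mr$ positions, and \eqref{eqn:room} leaves enough room.

Now let $W=\bigcup_iW_i$. A character on $W$ is a product $\chi=\prod_i\chi_i$ of characters on the $W_i$. By Proposition~\ref{prop:cone}(i), each $\alpha^m\sigma^j\chi_i$ is within $Cm\eps_r$ of a contraction in $\cA(V_i)$. The trace $\tau$ factorizes over disjoint sets of sites, so
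\[
\tau(\chi\cdot\alpha^m\sigma^j\chi)=\prod_{i=1}^L\tau(\chi_i\cdot\alpha^m\sigma^j\chi_i)+O(Lm\eps_r).
\]
Averaging over $\chi$ and using Proposition~\ref{prop:cone}(ii), we obtain
\begin{equation}\label{eqn:joint}
\frac1M\sum_{x_W=y_W}|(U^t)_{xy}|^2=\E_\chi\tau(\chi U^t\chi U^{-t})\le\prod_{i=1}^L\lambda(W_i)+Ck^2\eps_r\le Ck^{-\kappa}.
\end{equation}

Finally, $|x-y|\le N^{1/10}$ implies $x_W=y_W$, unless $y$ is within $N^{1/10}$ of a multiple of $2^{k-\lfloor4k/5\rfloor}$. Such $y$ form a fraction $O(N^{-1/10})$ of the columns, and each column of $U^t$ is a unit vector. By \eqref{eqn:dim} and \eqref{eqn:joint},
\[
\rho(t)\le Ck^{-\kappa}+CN^{-1/10}+Ct^2(d+k)/N\le C_\kappa(\log N)^{-\kappa},
\]
because $d\le2^{c_0k}$ and $t\le k^2$.\qed

\section{Spectral projection elements, Proof of Theorem~\ref{thm:P}}\label{sec:proj}

As in \cite{pw,Shou}, we use the Selberg polynomials \cite[Chapter 1]{Montgomery}. For every interval $I$ and integer $J\ge1$, there are real trigonometric polynomials $g^\pm(\theta)=\sum_{|t|\le J}g_t^\pm e^{it\theta}$ with $g^-\le\mathbf 1_I\le g^+$ and
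\begin{equation}\label{eqn:selberg}
g_0^\pm=\frac{|I|}{2\pi}\pm\frac1{J+1},\qquad |g_t^\pm|\le\frac1{J+1}+\frac1{\pi|t|}\le\frac2{|t|}\quad(1\le|t|\le J).
\end{equation}
Put $\Gamma^\pm=\sum_tg_t^\pm\B^t$. By the spectral theorem,
\begin{equation}\label{eqn:sandwich}
0\le\Gamma^+-P_I\le\Gamma^+-\Gamma^-.
\end{equation}
Define the following sets, which do not depend on $I$:
\[
\cE=\Big\{x:\sum_{t=1}^J|(\B^t)_{xx}|^2>J^{-3}\Big\},\qquad
\cE_x=\Big\{y:\sum_{1\le|t|\le J}|(\B^t)_{xy}|^2>J^{-2}\Big\}.
\]
Markov's inequality and unitarity give
\begin{equation}\label{eqn:sizes}
\#\cE\le NJ^3\sum_{t=1}^J\rho(t),\qquad\#\cE_x\le2J^3.
\end{equation}

For $x\notin\cE$, Cauchy--Schwarz and \eqref{eqn:selberg} give $|\Gamma^\pm_{xx}-g_0^\pm|\le CJ^{-3/2}$. Hence
\[
\Big|(P_I)_{xx}-\frac{|I|}{2\pi}\Big|\le\frac1J+\frac C{J^{3/2}}.
\]
For $x,y\notin\cE$, the positivity in \eqref{eqn:sandwich} gives
\[
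|(\Gamma^+-P_I)_{xy}|^2\le(\Gamma^+-\Gamma^-)_{xx}(\Gamma^+-\Gamma^-)_{yy}\le CJ^{-2}.
\]
If also $y\ne x$ and $y\notin\cE_x$, then $|\Gamma^+_{xy}|\le C/J$ by Cauchy--Schwarz, and so $|(P_I)_{xy}|\le C/J$.

Take $J=\lfloor c_{\kappa+8}T_N\rfloor\le C_\kappa(\log N)^2$. We may assume $J\ge1$, since otherwise $T_N$ is bounded and the theorem is trivial. Theorem~\ref{thm:powers}(ii) and \eqref{eqn:sizes} give the required bounds on $\#\cE$ and $\#\cE_x$.\qed

Taking instead $J=\lfloor\gamma\log_2N\rfloor$ and using Theorem~\ref{thm:powers}(i) proves Remark~\ref{rmk:scope}(ii).

\section{Generalized Weyl law and quantum ergodicity}\label{sec:qe}

\subsection{Proof of Theorem~\ref{thm:weyl}}
Take $J=\lfloor c_6T_N\rfloor$, which we may assume is positive. Let $A=Z_N^uX_N^v$ with $|u|,|v|\le N^{1/10}$. For $1\le|t|\le J$, Cauchy--Schwarz and Theorem~\ref{thm:powers}(ii) give
\[
|\tau(\B^tA)|\le\rho(|t|)^{1/2}+|v|/N\le C(\log N)^{-3}.
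\]
By \eqref{eqn:selberg}, $\tau(\Gamma^\pm A)=\frac{|I|}{2\pi}\tau(A)+O(1/J)$. The case $A=\Id$ and \eqref{eqn:sandwich} show that
\[
|\tau((\Gamma^+-P_I)A)|\le\tau(\Gamma^+-\Gamma^-)\le C/J.
\]
So $\tau(P_IA)=\frac{|I|}{2\pi}\tau(A)+O(1/J)$, where $\tau(A)=0$ unless $u=v=0$.

Insert this in \eqref{eqn:weyl}. Since $|\tilde f(u,v)|\le C\|f\|_{C^3}(1+|u|+|v|)^{-3}$, the errors sum to $O(\|f\|_{C^3}/J)$. The remaining frequencies contribute $O(\|f\|_{C^3}N^{-1/10})$.\qed

\subsection{Proof of Corollary~\ref{cor:qe}}
This is the usual deduction from a generalized Weyl law, as in \cite[Appendix A]{Shou}. It uses two known facts about fixed smooth observables as $N\to\infty$.
\begin{itemize}
\item We have $\|\Op(f)^*\Op(f)-\Op(|f|^2)\|\to0$ \cite[Lemma 3.1]{MOK}.
\item If $t\ge0$ is fixed and $f$ vanishes near $\{p=0\}\cup\{q\in2^{-t}\Z\}$, then $f\circ B^{-t}$ is smooth and $\|\B^t\Op(f)\B^{-t}-\Op(f\circ B^{-t})\|\to0$. This is the Egorov theorem of \cite[Section 5]{DNW}.
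\end{itemize}
Let $\nu_N(A)$ be the root mean square of $|\langle\varphi^{(n)}|A|\varphi^{(n)}\rangle|$ over $\theta^{(n)}\in I(N)$. This seminorm is invariant under conjugation by $\B$, and
\[
\nu_N(A)^2\le\Tr(P_{I(N)}A^*A)/\Tr P_{I(N)}.
\]
By Theorem~\ref{thm:weyl} and the first fact, $\limsup\nu_N(\Op(f))\le\|f\|_{L^2}$ for every smooth $f$.

Assume $\int a=0$, and fix $L\ge1$ and $\delta>0$. Choose a smooth $f$ vanishing near $\{p=0\}\cup\{q\in2^{-L}\Z\}$, with $\|a-f\|_{L^2}\le\delta$. By the second fact,
\[
\limsup\nu_N(\Op(a))\le\delta+\Big\|\frac1L\sum_{t=0}^{L-1}f\circ B^{-t}\Big\|_{L^2}\le2\delta+\Big\|\frac1L\sum_{t=0}^{L-1}a\circ B^{-t}\Big\|_{L^2}.
\]
Let $\delta\to0$ and $L\to\infty$. The right side tends to zero because $B$ is ergodic. Corollary~\ref{cor:count} gives the stated normalization.\qed

\subsection{Proof of Theorem~\ref{thm:var}}
Let $c_1=c_0/2$, with $c_0$ as in \eqref{eqn:standing}. If $\ell>c_1k$, the claim follows from the bound $C(a)/\log N$, which holds for all even $N$ by \cite[Theorem 1.1]{DNW}. So assume $\ell\le c_1k$, and set $J=\lfloor c_1k^2/\ell\rfloor$ and $r=4\ell$. The hypothesis on $d$ gives $d>k$, $d^{-1/6}\le Ck^{-4}$ and $\eps_r\le Ck^{-8}$.

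Time averaging does not change diagonal matrix elements in an eigenbasis. Hence
\[
\Big(\frac1N\sum_n|\Delta_n(a)|^2\Big)^{1/2}\le\sum_{(u,v)\ne(0,0)}|\tilde a(u,v)|\,\Big\|\frac1J\sum_{t=0}^{J-1}\B^tZ_N^uX_N^v\B^{-t}\Big\|_2.
\]
It suffices to bound each norm on the right by $C\mu J^{-1/2}$, where $\mu=|u|+|v|$. This is trivial if $\mu>k$, so let $1\le\mu\le k$.

As operators on $\ell^2(\Z)$, we have $\|Z_N-Z_M\|_{\HS}+\|X_N-X_M\|_{\HS}\le C\sqrt d$. By this and \eqref{eqn:dim}, replacing $\B,Z_N,X_N$ by $U,Z_M,X_M$ changes the time average by $O(k^2\sqrt{d+k})=O(\sqrt{N/J})$ in Hilbert--Schmidt norm. Writing $[A]=\frac1J\sum_{t=0}^{J-1}U^tAU^{-t}$, it remains to prove
\begin{equation}\label{eqn:goal}
\|[Z_M^uX_M^v]\|_2\le C\mu J^{-1/2}.
\end{equation}

\emph{Step 1: functions of a few digits.} Let $W\subset[1,2\ell]$ be an interval, and let $g\in\cA(W)$ be diagonal, with $\tau(g)=0$ and $\|g\|\le1$. For $|W|\le t\le J$, write $t=mk+j$ with $m\ge0$ and $|j|\le k/2$. Then $m\ell\le c_0k$. Let $g'$ be a translate of $g$ to a $j$-admissible interval. By Lemma~\ref{lem:period}(i) and Proposition~\ref{prop:cone}(ii),
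\[
\tau(g^*U^tgU^{-t})=\tau\big((g')^*\,\alpha^m\sigma^jg'\big)+O(k^2\eps_r).
\]
If $m=0$, the main term vanishes, since $g'$ and $\sigma^jg'$ are traceless and act on disjoint sets of sites. If $m\ge1$, it is $O(m^2\ell d^{-1/6})=O(k^{-2})$ by Proposition~\ref{prop:front}. Bounding the correlations with $|t|<|W|$ by $1$, we obtain
\begin{equation}\label{eqn:average}
\|[g]\|_2^2\le\frac1J\sum_{|t|<J}|\tau(g^*U^tgU^{-t})|\le\frac{2|W|}J+\frac C{k^2}\le\frac{C|W|}J.
\end{equation}

\emph{Step 2: phase space translations.} Let $w=x_1\cdots x_\ell$ and $y=x_{\ell+1}\cdots x_{2\ell}$, and let $f$ be the diagonal matrix
\[
f=e(u\fw y)\,e(-v\bw w).
\]
We conjugate each factor by $U^\ell$. By Lemma~\ref{lem:period}(i), the first becomes $e(u\fw w)$ up to $C\ell\eps_r$, and this is within $2\pi|u|2^{-\ell}$ of $Z_M^u$. By Lemma~\ref{lem:period}(ii), the second becomes $\F_M^{-1}e(-v\fw w)\F_M$ up to $C\eps_r$, and this is within $2\pi|v|2^{-\ell}$ of $\F_M^{-1}Z_M^{-v}\F_M=X_M^v$. So
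\[
\|U^\ell fU^{-\ell}-Z_M^uX_M^v\|_2\le C\mu/k\le C\mu J^{-1/2},
\]
and it is enough to bound $\|[f]\|_2$.

Let $f_s=E_{[\ell-s+1,\ell+s]}f$ for $0\le s\le\ell$. Then $f_\ell=f$, and $f_0=\tau(f)\Id=0$ because $1\le\mu<2^\ell$. The difference $f_s-f_{s-1}$ is diagonal and traceless, acts on $2s$ consecutive sites, and has operator norm at most $C\mu2^{-s}$. By \eqref{eqn:average},
\[
\|[f]\|_2\le C\mu\sum_{s\ge1}2^{-s}(s/J)^{1/2}\le C\mu J^{-1/2}.
\]
This proves \eqref{eqn:goal}. Since $J\asymp(\log N)^2/\log d$, the theorem follows.\qed

\end{document}
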